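\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}\medskip}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Finite Precision CSIT is Worth at Most a Polylogarithmic Factor --\\ The Approximate Capacity Region of Interference Networks\\ with Arbitrary Network Coherence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
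This work determines the high SNR capacity region of a $K$ user Gaussian interference network with perfect CSIR and finite precision CSIT, to within a factor polylogarithmic in $K$. The topology and the link strengths are arbitrary. So is the network coherence time, which may be infinite. The approximating region is that of receivers which apply a linear filter within each coherence block and then decode everything that remains, and it is achievable, up to such a factor, with no knowledge of the fading. It follows that finite precision CSIT improves on purely topological knowledge by at most a polylogarithmic factor at every coherence time. In particular, the fully connected interference channel with constant gains, which has $K/2$ DoF when the uncertainty is over any finite set of generic states, has $O(\log^{12}K)$ DoF when it is over a continuum. This answers a question of Gou, Jafar and Wang up to a polylogarithmic factor. The main tools are two sum-set inequalities whose constants do not depend on the dimension.
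\end{abstract}

\section{Introduction}
Much of the degrees of freedom (DoF) literature concerns which gains of interference alignment survive when the channel state information at the transmitters (CSIT) is imprecise, even though the information at the receivers (CSIR) is perfect. With perfect CSIT, the $K$ user interference channel has $K/2$ DoF, whether its gains vary \cite{CJ} or are generic constants \cite{Motahari}. For gains that change with every channel use, Davoodi and Jafar \cite{AIS} proved the conjecture of Lapidoth, Shamai and Wigger \cite{LSW}, and with it the collapse to one DoF under finite precision CSIT. Their aligned image sets (AIS) argument has since given generalized DoF (GDoF) results for several classes of networks \cite{DJsym,DJsumset,Extremal}.

In \cite{Coherence}, Davoodi and Jafar showed that fast fading is not an innocent assumption. There are partially connected networks with strictly more DoF at network coherence time $T_c=2$ than at $T_c=1$, as the schemes of \cite{TIM,Naderi} had suggested. Bounds proved for $T_c=1$ therefore do not extend automatically to longer coherence times. Nor does the AIS argument itself, which needs a fresh uncertain coefficient in every channel use. What an interference network can do with finite precision CSIT and a long coherence time has thus been largely unknown.

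The gap is widest for constant channels. Gou, Jafar and Wang \cite{GJW} showed that $K/2$ DoF remain achievable when the gains are only known to lie in a finite set of generic states, however large. They singled out a continuum of states as the main unresolved case, and asked for outer bounds that can tell the two settings apart. Rational gains are known to cost some DoF \cite{EO}. But unless the receivers are statistically equivalent, we know of no published bound for the continuum that is sublinear in $K$.

In this work we treat all interference networks and all network coherence times at once, and obtain an answer that is accurate to a polylogarithmic factor. We define a region $\cC^*$ in which neither the fading law nor the channel estimates appear. The coherence time enters it only as the block size of a linear receive filter. We then show that the capacity region lies between two polylogarithmic multiples of $\cC^*$. Multiplicative comparisons of this kind are in the spirit of the extremal network theory of \cite{Extremal}. The common coherence pattern is essential, because staggered patterns permit blind interference alignment \cite{BIA}.

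The proof rests on two inequalities for sums of randomly attenuated independent vectors. The first (Proposition \ref{prop:fill}) says that signals which are spread out in every direction fill the space at an exponential rate. The second (Proposition \ref{prop:leak}) says that arbitrary interference is not much more harmful than a Gaussian noise with twice its entropy. Their closest relatives are Bourgain's discretized sum-product and projection theorems \cite{Bourgain} and Hochman's inverse theorem for entropy in $\mathbb{R}^n$ \cite{Hochman}. Hochman's work was applied to constant interference channels in \cite{Stotz}. Those theorems are for a fixed dimension, whereas here the dimension is the code length and tends to infinity before the SNR does.

Several ingredients are borrowed. We use the submodularity of the entropy of sums \cite{Madiman} and the I-MMSE relation \cite{GSV,PV}. Isolating the linear Hermite component by Bernstein's inequality is Pisier's device \cite{Pisier}. Reaching an isotropic position by optimization goes back at least to \cite{Forster}, and the choice of filter imitates Petridis's minimizer \cite{Petridis}. Comparing the outputs for two nearby gain vectors is the two-slice argument from the Kakeya problem \cite{KT}. The achievable scheme is a form of repetition random access \cite{Liva}, analyzed by density evolution \cite{RU}.

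\section{Definitions}
Logarithms are natural unless marked otherwise, and $[K]=\{1,\dots,K\}$. Symmetric matrices are compared in the positive semidefinite order, and $\|M\|$ is the operator norm. The symbols $Z$ and $N$, with or without decorations, denote standard Gaussian vectors that are independent of everything introduced before them.

\begin{definition}[Block Matrices]
Let $n$ be a multiple of $T_c$, and split $[n]$ into consecutive blocks of length $T_c$. If $T_c=\infty$, then $n$ is arbitrary and there is one block. The set of block diagonal real $n\times n$ matrices is $\cB$, and $[C]$ is the block diagonal part of a matrix $C$. A matrix in $\cB$ is \emph{block scalar} if each block is a multiple of the identity. Such a matrix commutes with all of $\cB$. We write $M\preceq F$ if $M^TM\le F^TF$, and put
\[
c(M)=\tfrac12\log\det(I+M^TM),\qquad \Pi(M)=MM^T(I+MM^T)^{-1}.
\]
\end{definition}

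\begin{definition}[Decodable Filter and the Region $\cC^*$]\label{def:region}
Fix amplitudes $a_{kj}\ge0$, $k,j\in[K]$. Let $X_1,\dots,X_K$ be independent vectors in $\mathbb{R}^n$ with $\E\|X_j\|^2\le n$. For $Q\ge0$ put
\[
I_{kj}(Q)=I(X_j;\,a_{kj}Q^{1/2}X_j+Z).
\]
A matrix $Q\in\cB$ with $0<Q\le I$ is a \emph{decodable filter} for Receiver $k$ if
\begin{equation}\label{eq:decodable}
\sum_{j\in[K]}\big(I_{kj}(Q)-I_{kj}(Q')\big)\le\frac12\log\frac{\det Q}{\det Q'}+Kn
\qquad\text{for all } Q'\in\cB,\ 0<Q'\le Q .
\end{equation}
The region $\cC^*$ is the closed convex hull of the tuples with $0\le R_k\le I_{kk}(Q_k)/n$, taken over all $n$, all such inputs, and all decodable filters $Q_1,\dots,Q_K$.
\end{definition}

Condition (\ref{eq:decodable}) is a multiple access constraint. What the users jointly send between the resolutions $Q'$ and $Q$ must fit in the signal space between those resolutions. Zero forcing corresponds to a $Q$ that is close to a projection, and treating weak interference as noise to a small multiple of $I$.

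The next two definitions are used only in the proofs.

\begin{definition}[Source, Floor]
A \emph{source} is a random vector $V\in\mathbb{R}^n$ with finite second moment, together with side information $U_V$. Sources are independent if the pairs $(V,U_V)$ are. Every entropy, mutual information and estimate is conditioned on the side information of all the sources involved, and this conditioning is not written. When a source is multiplied by a random matrix or selected by a random index, that randomness joins its side information.

A source is \emph{normalized} if $\E\Cov(V\mid U_V)\le I$. For invertible $F\in\cB$, a source has \emph{floor} $F$ if it is of the form $S_0+F^{-1}Z$.
\end{definition}

\begin{definition}[Entropy, Increment, Deficit]
For independent sources $V$ and $S$, where $S$ has a floor, put
\[
\cH(V)=I(V;V+Z),\qquad \iota(V\|S)=I(V;V+S)=h(V+S)-h(S),\qquad D(S)=\iota(N\|S).
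\]
The MMSE matrix of $V$ is $A(V)=\E\Cov(V\mid V+Z)$, and $B(V)=I-A(V)$ is the Fisher information matrix of $V+Z$. Both lie between $0$ and $I$.
\end{definition}

The deficit $D(S)$ is small when $S$ masks a unit Gaussian almost completely.

\section{System Model}
\subsection{The Channel}
For $k\in[K]$, $K\ge2$, Receiver $k$ observes
\begin{equation}
Y_k(t)=\sum_{j\in[K]}a_{kj}G_{kj}(t)X_j(t)+Z_k(t),\qquad a_{kj}=\sqrt{P^{\alpha_{kj}}}.
\end{equation}
All quantities are real, and the noise is white Gaussian with unit variance. Transmitter $j$ has an independent uniform message $W_j$ for Receiver $j$, and a unit average power constraint. The strengths satisfy $\alpha_{kj}\in[0,1]\cup\{-\infty\}$, where $-\infty$ denotes an absent link, and $\alpha_0=\min_k\alpha_{kk}>0$. Partially connected networks are the case $\alpha_{kj}\in\{1,-\infty\}$, for which $\alpha_0=1$. All the gains are constant on common blocks of $T_c\in\mathbb{N}\cup\{\infty\}$ channel uses, and the receivers know them.

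\subsection{Finite Precision CSIT}
In each block the gain matrix is $G=\hat G+\tilde G$. The estimate $\hat G$ and the error $\tilde G$ are independent, and the pairs $(\hat G,\tilde G)$ are i.i.d.\ across blocks. Each row of $\tilde G$ has a density on $\mathbb{R}^K$, and $\Delta^{-1}\le|G_{kj}|\le\Delta$ for some constant $\Delta$. None of these laws depends on $P$.

All nodes know the whole sequence of estimates in advance, and the power constraint holds for each value of that sequence. The transmitters do not know the errors. The densities may be supported on arbitrarily small sets, and the estimate may be deterministic. We say that there is \emph{no CSIT} if $\hat G=0$ and the entries of $G$ are i.i.d.

\subsection{Capacity and GDoF}
The capacity region $\cC(P)$ is the closure of the set of rate tuples for which the error probability, averaged also over the gains, can be made to vanish. Put $L=\frac12\log P$. The GDoF region $\mathcal{D}$ is the set of limits of $(R_1(P),\dots,R_K(P))/L$ as $P\to\infty$, with the rates in $\cC(P)$. For a partially connected network it is the DoF region. We write $\cC^*(P)$ for the region of Definition \ref{def:region} with the amplitudes above.

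\section{Results: Filtering and Decoding is Nearly Optimal}
Let
\[
\ell=\lceil 3\log_2(2K/\alpha_0)\rceil .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $K$ user interference network with finite precision CSIT, every $T_c\in\mathbb{N}\cup\{\infty\}$, and all $P\ge P_0$,
\begin{equation}
\frac{1}{C\ell^{5}}\,\cC^*(P)\ \subseteq\ \cC(P)\ \subseteq\ C\ell^{12}\,\cC^*(P).
\end{equation}
The threshold $P_0$ depends on $K,\alpha_0,\Delta$ and the error densities, but not on $T_c$. The code ensemble for the inner bound uses neither the estimates nor the fading law.
\end{theorem}

The outer bound is proved in Section \ref{sec:proof} and the inner bound in Appendix \ref{sec:inner}. The outer bound holds for all codes. In particular, no lattice or other structured alignment scheme improves on $\cC^*$ by more than the stated factor.

\begin{corollary}\label{cor:csit}
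Fix the strengths and the coherence time. Let $\mathcal{D}$ be the GDoF region under any finite precision CSIT, and $\mathcal{D}_0$ the GDoF region with no CSIT. Then $\mathcal{D}\subseteq C^2\ell^{17}\,\mathcal{D}_0$.
\end{corollary}
\proof The two settings have the same region $\cC^*(P)$. Apply the outer bound to the first and the inner bound to the second.\QED

The next corollary addresses the question of \cite{GJW}, which is the case $T_c=\infty$.

\begin{corollary}\label{cor:full}
With finite precision CSIT and any network coherence time, the fully connected $K$ user interference channel has sum DoF $O(\log^{12}K)$, with an absolute implied constant. The same holds for the $K\times K$ X network, where every transmitter has a message for every receiver.
\end{corollary}

Corollary \ref{cor:full} is proved in Section \ref{sec:finish}. These results are scaling laws. The exponents have not been optimized, and the factors improve on time sharing only for very large $K$. The region $\cC^*$ is a multi-letter one, and we make no claim about computing it. We also do not prove that the sum DoF in Corollary \ref{cor:full} is exactly one.

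\section{Proof of Theorem \ref{thm:main}: The Outer Bound}\label{sec:proof}
Throughout, $L\ge2^\ell$ and
\[
\ep=2^{-\ell}nL\ \ge n .
\]
All $O(\cdot)$ constants are absolute. Note that $c(F)\le2nL$ when $\|F\|\le e^L$.

Sections \ref{sec:one}--\ref{sec:fill} prove a sum-set inequality for attenuations of our own choosing. Section \ref{sec:filter} selects a filter for each receiver. Section \ref{sec:gains} shows that the actual interference masks everything which that filter discards.

We use three standard facts. The sources in them are independent.

\medskip\noindent{\bf F1.} By data processing and the chain rule \cite{Madiman},
\[
\iota(V\|S+V')\le\iota(V\|S),\qquad \iota(V+V'\|S)=\iota(V\|S)+\iota(V'\|S+V).
\]
So $\iota(\cdot\|S)$ and $\cH$ are monotone and subadditive under independent sums. Expanding in entropies gives $D(S)-D(S+V)=\iota(V\|S)-\iota(V\|S+N)$, and hence
\begin{equation}\label{eq:drop}
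\iota(V\|S)-\cH(V)\ \le\ D(S)-D(S+V)\ \le\ \iota(V\|S).
\end{equation}

\noindent{\bf F2.} $\cH(MV)$ is an increasing function of $M^TM$. It is continuously differentiable in $M$, and for symmetric $H$ the I-MMSE relation \cite{GSV,PV} gives
\[
\frac{d}{dt}\cH\big((I+tH)V\big)\Big|_{t=0}=\tr\big(HA(V)\big).
\]
Thus $\frac{d}{ds}\cH(e^sV)=\tr A(e^sV)$, and $\cH(uV)\le\cH(V)+n\log u$ for $u\ge1$. Revealing $V'$ shows that $A(V+V')\ge A(V)$.

\medskip\noindent{\bf F3.} If $V$ is normalized, then $A(MV)\le\Pi(M)$ by linear estimation, and $\cH(MV)\le c(M)$ by the maximum entropy property. Both are equalities for $V=N$.

\subsection{Bounding the Increment at One Scale}\label{sec:one}
For $i\in[2\ell]$ let $\omega_i=(2i-1)\pi/(2\ell)$ and $w_i=1/(4\ell\sin^2(\omega_i/2))$. M.~Riesz's interpolation formula \cite[Ch.~X]{Zygmund} states that $\sum_iw_i=\ell$, and that $T'(0)=\sum_i(-1)^{i+1}w_iT(\omega_i)$ for every trigonometric polynomial $T$ of degree at most $\ell$.

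Choose $i$ with probability $w_i/\ell$ and set $\theta=\frac12\sin\omega_i$. The law of $\theta$ is symmetric. Taking $T(\omega)=p(\frac12\sin\omega)$ gives
\begin{equation}\label{eq:riesz}
|p'(0)|\le2\ell\,\E|p(\theta)|\qquad\text{for every polynomial $p$ of degree at most }\ell .
\end{equation}

\begin{lemma}\label{lem:one}
Let $V,S$ be independent sources, $A=A(V)$ and $B=B(S)$. For real $u$ define the nonnegative quantities
\[
e_1(u)=\tr A(V)-\tr A(V\mid uV+S),\qquad e_2(u)=\tr B(S)-\tr B(uV+S),
\]
where the bar denotes additional side information. Then
\[
\E\,e_1(\theta)\ge\frac{\tr(A^2B)}{4\ell^2}-2^{-\ell}n,\qquad
\E\,e_2(\theta)\ge\frac{\tr(AB^2)}{4\ell^2}-2^{-\ell}n .
\]
\end{lemma}

\proof Let $O=V-Z'$ and $\xi=V-\E[V\mid O]=Z'-\E[Z'\mid O]$. Then $\E\xi\xi^T=\E Z'\xi^T=A$.

Let $\rho(y)=\E[Z\mid S+Z=y]$, which also depends on $U_S$. Then $\E\rho\rho^T=\E\rho Z^T=B$, where $\rho=\rho(S+Z)$. Expand $\psi(z)=\E\rho(S+z)$ into its Hermite components $\psi_j$ of degree $j$. We have $\psi_1(z)=Bz$ and $\E\|\psi_j(Z)\|^2\le n$.

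For $|u|\le1$ put $Z_u=uZ'+\sqrt{1-u^2}\,Z''$. For a fixed matrix $\Theta$ with $\|\Theta\|\le1$, Mehler's formula gives
\[
f(u):=\E\big[\xi^T\Theta\,\rho(S+Z_u)\big]=\sum_{j\ge0}f_ju^j,\qquad f_j=\E\big[\xi^T\Theta\,\psi_j(Z')\big].
\]
Here $|f_j|\le n$ and $f_1=\tr(\Theta BA)$. Truncate the series at degree $\ell$ and apply (\ref{eq:riesz}):
\begin{equation}\label{eq:linear}
\tr(\Theta BA)\le2\ell\big(\E|f(\theta)|+2^{-\ell}n\big).
\end{equation}
We now bound $f$ in two ways.

First take $\Theta=A$ and $q=\tr(A^2B)$. The vector $S+Z_u=(uV+S)-uO+\sqrt{1-u^2}Z''$ is a function of $(uV+S,O,Z'')$. So in $f(u)$ we may replace $\xi$ by its conditional mean given these variables. That mean has second moment $e_1(u)$, and $\E\|A\rho\|^2=q$. Hence $f(u)^2\le q\,e_1(u)$.

Next take $\Theta=B$ and $q=\tr(AB^2)$. Put
\[
Y=-uV+S+Z_u=-uO+S+\sqrt{1-u^2}Z'',\qquad \rho'=\E[Z_u\mid Y].
\]
Since $\rho'$ is a function of $(O,S,Z'')$, it is uncorrelated with $\xi$. Since $\rho(S+Z_u)=\E[Z_u\mid Y,V]$, we have $\E\|\rho(S+Z_u)-\rho'\|^2=e_2(-u)$. Also $\E\|B\xi\|^2=q$. Hence $f(u)^2\le q\,e_2(-u)$.

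In both cases the left side of (\ref{eq:linear}) is $q$. With $e=\E e_1(\theta)$ or $e=\E e_2(\theta)$ respectively,
\[
q\le2\ell\sqrt{qe}+2\ell\,2^{-\ell}n\le \frac q2+2\ell^2e+2\ell\,2^{-\ell}n .
\]
Rearranging proves the lemma.\QED

\subsection{Summing over Scales}
Let $x$ be uniform on $\{L/2,L/4,\dots,L/2^\ell\}$, and given $x$ let $\tau$ be uniform on $[0,3x]$. Let $\Xi$ be block scalar, with an independent uniform sign on each block. With $\theta$, $(x,\tau)$ and $\Xi$ independent, define the \emph{random attenuation}
\[
\Gamma=\theta e^{-\tau}\,\Xi .
\]
Note that $\|\Gamma\|\le1$, and that $\E[\Xi C\Xi]=[C]$ for every matrix $C$.

\begin{lemma}\label{lem:sum}
Let $V,S$ be independent sources, where $S$ has a floor. Fix a value of $x$ and a matrix $M\in\cB$. Put $A_a=A(e^{-a}MV)$ and $B_s=B(e^sMS)$. Let $\Omega$ be either $[0,2x]\times[0,x]$ or $[0,x]\times[0,2x]$. Then, conditionally on $x$,
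\[
\iota(\Gamma V\|S)\ge\frac1{12\ell^2x}\iint_\Omega q(a,s)\,da\,ds-\ep
\]
both for $q(a,s)=\tr(A_a^2[B_s])$ and for $q(a,s)=\tr(A_a[B_s^2])$.
\end{lemma}

\proof Fix $\theta,\tau,\Xi$. Put $Y=\Gamma V+S$, $V_a=e^{-a}\Xi MV$ and $S_s=e^sMS$. If $a+s=\tau$, then $e^sMY=\theta V_a+S_s$. Write $e_i(\theta;a,s)$ for the quantities of Lemma \ref{lem:one} for the pair $(V_a,S_s)$.

The function $a\mapsto I(V_a+Z;Y)=\cH(V_a)-\cH(V_a\mid Y)$ takes values in $[0,I(V;Y)]$. By F2 it decreases at a rate of at least $e_1(\theta;a,\tau-a)$. The function $s\mapsto I(V;e^sMY+Z)=\cH(e^sMY)-\cH(S_s)$ takes values in the same interval, and increases at the rate $e_2(\theta;\tau-s,s)$. So for $i=1,2$,
\[
I(V;Y)\ge\int_{\mathbb{R}}e_i(\theta;\tau-s,s)\,ds .
\]
Average over $\tau\in[0,3x]$ and keep only $(a,s)\in\Omega$. Then average over $\theta$ using Lemma \ref{lem:one}, and over $\Xi$ using $A(V_a)=\Xi A_a\Xi$. The total error is at most $\frac{2x}{3}2^{-\ell}n\le\ep$.\QED

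The integrals in Lemma \ref{lem:sum} will be evaluated with the following estimate.

\begin{lemma}\label{lem:calc}
Suppose $0\le C_u\le\Pi(e^{-u}M)$ for $u\in[0,2x]$, and let $J=\int_0^{2x}\tr C_u\,du$. Then
\[
\int_0^{2x}\tr\big(C_u^2\,\Pi(M)\big)du\ge J-\frac{c(M)}4-n,\qquad
\int_0^{2x}\tr\big(C_u(2\Pi(M)-I)\big)du\ge J-n .
\]
\end{lemma}

\proof Let $\Pi_u=\Pi(e^{-u}M)\le\Pi(M)$. We have $\frac{d}{du}\Pi_u=-2\Pi_u(I-\Pi_u)$ and $\frac d{du}c(e^{-u}M)=-\tr\Pi_u$. Therefore
\[
\int\tr\big(C_u(I-\Pi_u)\big)du\le\int\tr\big(\Pi_u(I-\Pi_u)\big)du\le\frac n2,\qquad \int\tr\Pi_u\,du\le c(M).
\]
In both claims replace $\Pi(M)$ by $\Pi_u$. The second then follows at once, and the first follows from $C_u^2\ge C_u-I/4$.\QED

\subsection{Choosing Isotropic Coordinates}
Lemma \ref{lem:sum} gives nothing if $A_a$ and $B_s$ live in orthogonal directions. We choose $M$ to prevent this. For a function $\varphi$ on $\cB$, let $\nabla\varphi(M)$ be the symmetric matrix in $\cB$ such that $\frac d{dt}\varphi((I+tH)M)|_{t=0}=\tr(H\nabla\varphi(M))$ for all symmetric $H\in\cB$. By F2 and F3, $\nabla c=\Pi$.

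Let $\beta$ be uniform on $\{1,\frac12,\dots,2^{1-\ell}\}$ and independent of $x$.

\begin{lemma}\label{lem:iso}
Let $\varphi$ be continuously differentiable on $\cB$ and an increasing function of $M^TM$, with $\varphi\le c$ and $\nabla\varphi\le I$. Let $F\in\cB$ be invertible with $\|F\|\le e^L$. Suppose that for each $y\in[0,L]$, some $M\preceq F$ in $\cB$ with $\|M\|\le e^y$ has $\varphi(M)\ge\varphi(e^yI)-n$.

Then for each $(x,\beta)$ there is an invertible $M=M_{x,\beta}\in\cB$, with $M\preceq F$ and $\|M\|\le e^{2x}$, such that
\begin{align}
\frac1x\int_0^x\nabla\varphi(e^sM)\,ds&\ge\beta\,\Pi(M)-2^{-\ell}I,\label{eq:iso}\\
\E_{x,\beta}\big[\beta\,c(M)\big]&\ge\frac{\varphi(e^LI)}{\ell^2}-O(\ep).\label{eq:mass}
\end{align}
\end{lemma}

\proof Let $v_x(\beta)$ be the maximum of
\[
\frac1x\int_0^x\varphi(e^sM)\,ds-\beta c(M)
\]
over the compact convex set $\{M\in\cB: M\preceq F,\ \|M\|\le e^{2x}\}$, and let $M_{x,\beta}$ be a maximizer. For $H\ge0$ in $\cB$ and small $t>0$, the matrix $(I-tH)M_{x,\beta}$ is feasible. The first order condition is (\ref{eq:iso}) without its last term.

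For the auxiliary value $\beta=2$, this condition forces $\Pi(M)\le I/2$, that is, $\|M\|\le1$. So $v_x(2)\le\varphi(e^xI)$. The hypothesis with $y=2x$ gives
\[
v_x(2^{1-\ell})\ge\varphi(e^{2x}I)-n-2^{1-\ell}c(F)\ge\varphi(e^{2x}I)-5\ep .
\]
Using $M_{x,\beta}$ as a candidate for $2\beta$ shows that $v_x(\beta)-v_x(2\beta)\le\beta c(M_{x,\beta})$. Sum this over $\beta$ and then over $x$. Both sums telescope, and
\[
\sum_{x,\beta}\beta c(M_{x,\beta})\ge\varphi(e^LI)-\varphi(e^{L/2^\ell}I)-5\ell\ep .
\]
Since $\varphi(e^{L/2^\ell}I)\le c(e^{L/2^\ell}I)\le2\ep$, we obtain (\ref{eq:mass}).

Finally, invertible matrices are dense in the feasible set. By continuity, each maximizer can be replaced by a nearby invertible matrix within the stated errors.\QED

\begin{lemma}\label{lem:two}
Let $S$ have floor $F$ with $\|F\|\le e^L$. There are invertible matrices $M=M_{x,\beta}\preceq F$ in $\cB$ such that $\E[\beta c(M)]\ge D(S)/\ell^2-O(\ep)$, and such that every normalized source $V$ independent of $S$ satisfies
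\begin{align}
\iota(\Gamma V\|S)&\ge\frac1{12\ell^2}\,\E\Big[\beta\Big(\cH(MV)-\frac{c(M)}4\Big)\Big]-O(\ep),\label{eq:dense}\\
\iota(\Gamma V\|S)&\ge\frac1{12\ell^2}\,\E\big[\beta^2\,\cH(MV)\big]-O(\ep).\label{eq:sparse}
\end{align}
\end{lemma}

\proof Let
\[
\varphi(M)=I\big(N;M(N+S)+Z\big)=\cH\big(M(N+S)\big)-\cH(MS).
\]
This is increasing in $M^TM$ and at most $c(M)$. By F2, $\nabla\varphi(M)\le[B(MS)]\le I$. For invertible $M$ we have $\varphi(M)=D(S+M^{-1}Z)$.

By (\ref{eq:drop}), adding Gaussian noise of covariance at most $F^{-1}F^{-T}$ to a source with floor $F$ lowers its deficit by at most $n$. Hence $M=(F^{-1}F^{-T}+e^{-2y}I)^{-1/2}$ meets the hypothesis of Lemma \ref{lem:iso}, and $\varphi(e^LI)\ge D(S)-n$. That lemma supplies the matrices $M$. In the notation of Lemma \ref{lem:sum}, they satisfy
\begin{equation}\label{eq:Bavg}
\frac1x\int_0^x[B_s]\,ds\ge\beta\Pi(M)-2^{-\ell}I,\qquad
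\frac1x\int_0^x[B_s^2]\,ds\ge\beta^2\big(2\Pi(M)-I\big)-2^{1-\ell}I .
\end{equation}
The second inequality follows from the first because $B_s^2\ge2\beta B_s-\beta^2I$.

By F3, $A_a\le\Pi(e^{-a}M)$. Since $\|M\|\le e^{2x}$,
\[
\int_0^{2x}\tr A_a\,da=\cH(MV)-\cH(e^{-2x}MV)\ge\cH(MV)-n .
\]
Apply Lemma \ref{lem:sum} on $[0,2x]\times[0,x]$. Integrate over $s$ by (\ref{eq:Bavg}), and over $a$ by Lemma \ref{lem:calc}. Averaging over $(x,\beta)$ gives (\ref{eq:dense}) and (\ref{eq:sparse}).\QED

\subsection{A Dimension-Free Sum-set Inequality}\label{sec:fill}
Inequality (\ref{eq:dense}) is efficient when $V$ has large entropy, and (\ref{eq:sparse}) when $S$ has large deficit. Used one after the other, they give a bound that is linear in both.

\begin{proposition}\label{prop:fill}
For each $\kappa\in(0,1]$ there is a random block scalar matrix $\Lambda$, with $\|\Lambda\|\le1$, that has the following property. Let $S$ have floor $F$ with $\|F\|\le e^L$. Let $V$ be an independent normalized source with
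\begin{equation}\label{eq:spread}
\cH(MV)\ge\kappa\,c(M)-n\qquad\text{for all }M\preceq F\text{ in }\cB .
\end{equation}
Then
\[
\iota(\Lambda V\|S)\ge\frac{\kappa\,D(S)}{1200\,\ell^{10}}-O(\ep).
\]
\end{proposition}

\proof Let $m=\lceil24\ell^6/\kappa\rceil\le25\ell^6/\kappa$. Let $\tilde V=\sum_{i=1}^m\Gamma_iV_i$ be a sum of independent copies of $\Gamma V$. We first show that
\begin{equation}\label{eq:half}
\cH(M\tilde V)\ge\frac{c(M)}2-O(m\ep)\qquad\text{for all invertible }M\preceq F\text{ in }\cB .
\end{equation}
Put $S_i=M^{-1}Z+\sum_{j\le i}\Gamma_jV_j$ and $c_0=c(M)=D(S_0)$. Then $\cH(M\tilde V)=\iota(\tilde V\|S_0)$. If $D(S_i)<c_0/2$ for some $i$, then (\ref{eq:half}) follows from (\ref{eq:drop}) and monotonicity.

Otherwise apply Lemma \ref{lem:two} to $S_i$, which has floor $M$. It gives matrices $M'\preceq M$ with $\E[\beta c(M')]\ge bc_0-O(\ep)$, where $b=1/(2\ell^2)$. Since $\beta^2\ge2b\beta-b^2$ and $c(M')\le c_0$, we get $\E[\beta^2c(M')]\ge b^2c_0-O(\ep)$. By (\ref{eq:sparse}) and (\ref{eq:spread}),
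\[
\iota(\Gamma_{i+1}V_{i+1}\|S_i)\ge\frac{\kappa c_0}{48\ell^6}-O(\ep).
\]
Summing over $0\le i<m$ proves (\ref{eq:half}).

The source $\tilde V/\sqrt m$ is normalized, and by F2 it also satisfies (\ref{eq:half}). Apply Lemma \ref{lem:two} to $S$, with a new attenuation $\Gamma'$. By (\ref{eq:dense}),
\[
\iota\big(\Gamma'\tilde V/\sqrt m\,\big\|\,S\big)\ge\frac{D(S)}{48\ell^4}-O(m\ep).
\]
Put $\Lambda=\Gamma'\Gamma/\sqrt m$. By subadditivity, applied conditionally on $\Gamma'$, the left side is at most $m\,\iota(\Lambda V\|S)$. Divide by $m$.\QED

\subsection{Choosing the Filter}\label{sec:filter}
Let $\lambda=1200\ell^{12}+1$. Assume $\lambda\le K$, the other case being treated in Section \ref{sec:finish}. Take any code, pad its length $n$ to a whole number of blocks, and fix the sequence of estimates. The codewords $X_j\in\mathbb{R}^n$ are then independent of each other and of the errors. Fix a receiver, and drop its index from $a_{kj}$ and $I_{kj}$.

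Let $Q$ minimize
\[
\sum_jI_j(Q)-\frac\lambda2\log\det Q\qquad\text{over }Q\in\cB,\quad P^{-1}I\le Q\le I .
\]
For $Q'\in\cB$ with $0<Q'\le I$, the matrix $(1-P^{-1})Q'+P^{-1}I$ is feasible, and it lies between $Q'$ and $Q'+P^{-1}I$. Each $I_j$ is increasing and subadditive, and $I_j(P^{-1}I)\le n/2$ by the power constraint. Minimality therefore gives
\begin{equation}\label{eq:min}
\sum_j\big(I_j(Q)-I_j(Q')\big)\le\frac\lambda2\log\frac{\det Q}{\det Q'}+\frac{Kn}2
\qquad\text{for all }Q'\in\cB,\ 0<Q'\le I .
\end{equation}

Let $V_j=a_jQ^{1/2}X_j$, with side information $V_j+Z_j$. These sources are independent and normalized. Put $F=Q^{-1/2}$, so that $\|F\|\le e^L$. The output of the receiver, multiplied by $Q^{1/2}$, is
\[
Y=\sum_jg_jV_j+F^{-1}Z,
\]
where $g_j$ is the block scalar matrix of gains from Transmitter $j$.

For $M\preceq F$ in $\cB$, put $Q_M=Q^{1/2}M^TMQ^{1/2}\le I$. Then $\cH(MV_j)=I_j(Q+Q_M)-I_j(Q)$. Taking $Q'=(Q+Q_M)/2$ in (\ref{eq:min}) gives
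\[
\sum_j\cH(MV_j)\ge\lambda c(M)-Kn .
\]
Now fix a transmitter $i$. Since $\cH(MV_i)\le c(M)$,
\begin{equation}\label{eq:users}
\frac1K\sum_{j\ne i}\cH(MV_j)\ge\kappa\,c(M)-n,\qquad \kappa=\frac{\lambda-1}K .
\end{equation}
So (\ref{eq:spread}) holds for the source that picks $j\in[K]$ uniformly and equals $V_j$ if $j\neq i$ and $0$ if $j=i$.

For $p\in[0,1]$ define
\[
v(p)=D(T_p),\qquad T_p=F^{-1}Z+\sum_{j\ne i}b_j\Lambda_jV_j,
\]
where the $b_j$ are independent Bernoulli$(p)$ and the $\Lambda_j$ are independent copies of $\Lambda$. Let $T_p^{-j}$ be $T_p$ without its $j$th term, and let $\Lambda_j'V_j'$ be a fresh copy of $\Lambda_jV_j$. The function $v$ is a polynomial. By (\ref{eq:drop}), F1 and Proposition \ref{prop:fill},
\begin{align*}
-v'(p)&=\sum_{j\ne i}\big(D(T_p^{-j})-D(T_p^{-j}+\Lambda_jV_j)\big)\\
&\ge\sum_{j\ne i}\iota(\Lambda_j'V_j'\|T_p)-Kn\ \ge\ \ell^2v(p)-O(K\ep).
\end{align*}
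Since $v(0)=c(F)\le2nL$, it follows that
\begin{equation}\label{eq:virtual}
v(1/\ell)\le2e^{-\ell}nL+O(K\ep)=O(K\ep).
\end{equation}

\subsection{Replacing the Attenuations with the Actual Gains}\label{sec:gains}
This is the only step that uses the error densities. Translation is continuous in $L^1$. So there is a $t\in(0,1]$ such that shifting a row of $\tilde G$ by at most $t$ in each coordinate changes its law by at most $2^{-\ell}$ in total variation. Take $P_0$ so large that $n\log(1/t)$ and $n\log(2+K\Delta^2)$ are at most $\ep$.

For $\mathcal{A}\subseteq[K]\setminus\{i\}$ put $S_{\mathcal{A}}(g)=F^{-1}Z+\sum_{j\in\mathcal{A}}g_jV_j$. We will prove that
\begin{equation}\label{eq:mask}
\E_g\,D\big(S_{[K]\setminus\{i\}}(g)\big)=O(K\ep).
\end{equation}

\subsubsection{Comparing Two Gain Vectors}
Fix disjoint sets $\mathcal{A},\mathcal{I}\subseteq[K]\setminus\{i\}$ and values of $g$ and of the $\Lambda_j$. Let $g_j'=g_j+t\Lambda_j$ for $j\in\mathcal{I}$, and $g_j'=g_j$ otherwise. Put
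\[
S=S_{\mathcal{A}\cup\mathcal{I}}(g),\qquad T=\sum_{j\in\mathcal{I}}\Lambda_jV_j,\qquad T'=tT+F^{-1}Z' .
\]
Then $S_{\mathcal{A}\cup\mathcal{I}}(g')=S+tT$, and $D(S+tT)\le D(S+T')+n$ by (\ref{eq:drop}). The vectors $S$ and $T'$ are dependent, but revealing $S$ gives
\[
D(S+T')\le h(N+T'\mid S)-h(T'\mid S)\le D(T')+I(T';S).
\]
We bound the two terms. By F1,
\[
D(T')\le D\big(t(T+F^{-1}Z)\big)=\iota\big(N/t\,\big\|\,T+F^{-1}Z\big)\le D(T+F^{-1}Z)+n\log(1/t).
\]
By data processing, (\ref{eq:drop}) and F3,
\[
I(T';S)\le\iota\Big(\sum_{j\in\mathcal{I}}g_jV_j\Big\|S_{\mathcal{A}}(g)\Big)\le D\big(S_{\mathcal{A}}(g)\big)-D(S)+\ep .
\]
Altogether,
\begin{equation}\label{eq:slices}
D\big(S_{\mathcal{A}\cup\mathcal{I}}(g')\big)+D\big(S_{\mathcal{A}\cup\mathcal{I}}(g)\big)\le D\big(S_{\mathcal{A}}(g)\big)+D(T+F^{-1}Z)+O(\ep).
\end{equation}

\subsubsection{Removing the Shift}
Keep $\mathcal{A},\mathcal{I}$ and the $\Lambda_j$ fixed, and let $g$ be random. The blocks are independent. So $g'$ can be coupled with a copy $g''$ of $g$ in such a way that they differ on each block with probability at most $2^{-\ell}$. Let $\mathcal{E}$ be the union of the blocks on which they differ.

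Write $Y''=N+S_{\mathcal{A}\cup\mathcal{I}}(g'')$. Outside $\mathcal{E}$ it coincides with $N+S_{\mathcal{A}\cup\mathcal{I}}(g')$. Because $F$ is block diagonal, the noise on $\mathcal{E}$ is independent of the noise outside it. The chain rule and the maximum entropy bound give
\begin{align*}
I(N;Y'')&\le D\big(S_{\mathcal{A}\cup\mathcal{I}}(g')\big)+h(Y''_{\mathcal{E}})-h\big((F^{-1}Z)_{\mathcal{E}}\big)\\
&\le D\big(S_{\mathcal{A}\cup\mathcal{I}}(g')\big)+\frac{|\mathcal{E}|}2\log\big(1+(1+K\Delta^2)e^{2L}\big).
\end{align*}
The last term is at most $2|\mathcal{E}|L$, whose mean is at most $2\ep$. So after averaging over the gains, $g'$ may be replaced by $g$ in (\ref{eq:slices}).

\subsubsection{Iteration}
Let $\delta(p)$ be the mean of $D(S_{\mathcal{A}}(g))$ when $\mathcal{A}$ contains each $j\ne i$ independently with probability $p$. Give each $j\ne i$ an independent uniform label in $[0,1]$. Let $\mathcal{A}$ and $\mathcal{I}$ consist of the users with labels in $[0,p]$ and in $(p,p+1/\ell]$. Averaging (\ref{eq:slices}) gives
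\[
2\,\delta(p+1/\ell)\le\delta(p)+v(1/\ell)+O(\ep).
\]
After $\ell$ steps, (\ref{eq:virtual}) yields $\delta(1)\le2^{-\ell}c(F)+O(K\ep)=O(K\ep)$. This is (\ref{eq:mask}).

\subsection{Bounding the Rates}\label{sec:finish}
Let $W$ be a message of Transmitter $i$. Give the receiver the side information of every $V_j$ with $j\ne i$, which is independent of $(W,X_i)$. From here on $V_i$ carries no side information. Write $Y=g_iV_i+S$ with $S=S_{[K]\setminus\{i\}}(g)$. The Gaussian vector $g_iN/\Delta$ has covariance at most $I$. So for fixed gains, F1 gives
\[
I(W;Y)-I(W;Y+g_iN/\Delta)\le h(Y+g_iN/\Delta\mid W)-h(Y\mid W)\le D(S).
\]
By data processing and F2,
\[
I(W;Y+g_iN/\Delta)\le I(W;\Delta V_i+N)\le I(W;V_i+N)+n\log\Delta .
\]
Average over the gains using (\ref{eq:mask}), and restore the receiver index:
\begin{equation}\label{eq:rate}
I(W;Y_k\mid G)\le I\big(W;\,a_{ki}Q_k^{1/2}X_i+N\big)+O(K\ep).
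\end{equation}
Since $K2^{-\ell}\le\alpha_0/K$, taking $i=k$ gives
\begin{equation}\label{eq:own}
\frac1nI(W_k;Y_k\mid G)\le\frac1nI_{kk}(Q_k)+O(\alpha_0L/K).
\end{equation}

It remains to place both terms in multiples of $\cC^*$. Multiply each $X_j$ by an independent Bernoulli$(1/\lambda)$ variable that is not revealed. Each $I_{kj}(Q)$ is then replaced by a number in $[I_{kj}(Q)/\lambda,\ I_{kj}(Q)/\lambda+\log2]$. By (\ref{eq:min}), every $Q_k$ is a decodable filter for the new inputs. Hence $(I_{kk}(Q_k)/n)_k\in\lambda\cC^*$.

If a single user is active, with a standard Gaussian input, then $Q=I$ is decodable at every receiver. By convexity, $\cC^*$ contains the tuple with coordinates $\frac1{2K}\log(1+a_{kk}^2)\ge\alpha_0L/K$.

So the tuple on the left of (\ref{eq:own}) lies in $(\lambda+O(1))\cC^*$. This set is closed and convex, so it also contains the average over the estimates. Fano's inequality gives $\cC(P)\subseteq(\lambda+O(1))\cC^*(P)$.

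If $\lambda>K$, the single user bounds give $R_k\le\frac12\log(1+\Delta^2a_{kk}^2)\le\log(1+a_{kk}^2)$ for large $P$. Then $\cC(P)\subseteq2K\cC^*(P)\subseteq2\lambda\cC^*(P)$. This completes the proof of the outer bound.\QED

\noindent\hspace{2em}{\it Proof of Corollary \ref{cor:full}: } It suffices to treat the X network. Its sum DoF is at most $K$, so we may assume $\lambda\le K$. All the amplitudes are equal, so one filter $Q$ serves every receiver. The proof of (\ref{eq:rate}) applies to each of the $K^2$ messages. The messages of Transmitter $i$ are independent, so their mutual informations with $\sqrt P\,Q^{1/2}X_i+N$ add up to at most $I_i(Q)$. Taking $Q'=P^{-1}I$ in (\ref{eq:min}) gives $\sum_iI_i(Q)\le\lambda nL+Kn$. The error terms add up to $O(K^3\ep)=O(nL)$. So the sum DoF is at most $\lambda+O(1)$.\QED

\section{Conclusion}
The capacity region of an interference network with finite precision CSIT was approximated to within a polylogarithmic factor, uniformly in the network coherence time. To that accuracy, coherence time matters only by setting the block size of the linear receive filters, and the channel estimates do not matter at all. The proof relies on the independence of the transmitted signals, so it does not cover transmitter cooperation. Whether the factors can be made constant is not settled here.

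\appendix
\section{Achieving the Inner Bound with No CSIT}\label{sec:inner}
\subsection{A Second Sum-set Inequality}
We exchange the roles of signal and interference in Lemma \ref{lem:two}.

\begin{proposition}\label{prop:leak}
For every source $S_0$ there is an invertible $F\in\cB$, with $\|F\|\le1$ and $\log(1/|\det F|)\le2\cH(S_0)$, such that every independent source $V$ satisfies
\[
\iota(\Gamma V\|S_0+Z)\ge\frac{\cH(FV)-\cH(e^{-L}V)}{48\ell^4}-O(\ep).
\]
\end{proposition}

\proof For a source $V_0$ and $M\in\cB$ define
\[
\varphi_{V_0}(M)=\cH(V_0)-\cH\big((I+M^TM)^{-1/2}V_0\big)=c(M)-\iota(M^TN\|V_0+Z).
\]
This is continuously differentiable, increasing in $M^TM$, and at most $c(M)$. Let $V'=V_0+Z$. For invertible $M$, the quantity $\iota(M^TN\|V')$ equals $\cH(M^{-T}V')+\log|\det M|$ plus a constant. By F2,
\begin{equation}\label{eq:dualgrad}
\nabla\,\iota(M^TN\|V')=[B(M^{-T}V')],\qquad \nabla\varphi_{V_0}(M)\le[A(M^{-T}V')].
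\end{equation}
By continuity, $\nabla\varphi_{V_0}\le I$ everywhere.

Let $F$ minimize $\cH(FS_0)+\frac12\log(1/|\det F|)$ over invertible $F\in\cB$ with $\|F\|\le1$. Comparison with $I$ gives the determinant bound. Comparison with $(I+M^TM)^{-1/2}F$ gives $\varphi_{FS_0}(M)\le c(M)/2$. So the source $S=FS_0+Z$ satisfies
\begin{equation}\label{eq:room}
\iota(M^TN\|S)\ge c(M)/2\qquad\text{for all }M\in\cB .
\end{equation}
Now take $V'=FV+Z'$. By data processing and F1,
\[
\iota(\Gamma V\|S_0+Z)\ge\iota(\Gamma FV\|S)\ge\iota(\Gamma V'\|S)-n .
\]

Apply Lemma \ref{lem:iso} to $\varphi_{FV}$, with $e^LI$ as the constraint matrix. The resulting matrices $M$ satisfy
\[
\E[\beta c(M)]\ge\frac{\cH(FV)-\cH(e^{-L}V)}{\ell^2}-O(\ep).
\]
Put $A_a=A(e^{-a}M^{-T}V')$ and $B_s=B(e^sM^{-T}S)$. By (\ref{eq:iso}) and (\ref{eq:dualgrad}),
\[
\frac1x\int_0^x[A_a]\,da\ge\beta\Pi(M)-2^{-\ell}I .
\]
By F2, $B_s\le B(e^sM^{-T}Z)=\Pi(e^{-s}M)$. By (\ref{eq:dualgrad}), (\ref{eq:room}) and $\|M\|\le e^{2x}$,
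\[
\int_0^{2x}\tr B_s\,ds=\iota(M^TN\|S)-\iota(e^{-2x}M^TN\|S)\ge\frac{c(M)}2-n .
\]
Use Lemma \ref{lem:sum} with the matrix $M^{-T}$ on $[0,x]\times[0,2x]$, noting that $\tr(A_a[B_s^2])=\tr([A_a]B_s^2)$. Integrate over $a$, and then over $s$ by the first inequality of Lemma \ref{lem:calc}. This gives $\iota(\Gamma V'\|S)\ge\E[\beta c(M)]/(48\ell^2)-O(\ep)$, as required.\QED

\subsection{The Scheme}
Fix inputs $X_j$ and decodable filters $Q_k$ as in Definition \ref{def:region}. Let $r=384\ell^5$, and let $\nu$ be a large integer. A frame consists of $r$ rounds, each with $\nu$ slots of $n$ channel uses.

In a frame, Transmitter $j$ draws $\nu$ independent symbols with the law of $X_j$. In each round it assigns these symbols to the slots by an independent uniform permutation. In each slot it sends the assigned symbol multiplied by $b_j\Gamma_j$, where $b_j$ is Bernoulli$(1/4)$ and $\Gamma_j$ is a copy of $\Gamma$, both drawn afresh. The permutations and multipliers form a time sharing variable that all nodes know. The average power is below one.

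Fix Receiver $k$ and put $V_j=a_{kj}Q_k^{1/2}X_j$. The receiver multiplies the output of each slot by $Q_k^{1/2}$ and adds Gaussian noise of covariance $I-Q_k$. It obtains
\[
Y=\sum_jb_j\Gamma_jg_jV_j+Z .
\]
If $T_c=\infty$, we fix the gains for the whole analysis. Otherwise the gains of different slots are i.i.d. As before, $n\log(2+K\Delta^2)\le\ep$.

\subsection{Density Evolution}
Define side information $U_j^l$ for $V_j$ recursively, starting from the trivial $U_j^0$. Take independent pairs $(V_j,U_j^l)$, $j\in[K]$, and form $Y$ with new multipliers and the gains of a new slot. Let $U_j^{l+1}$ consist of $Y$, those multipliers and gains, and $U_1^l,\dots,U_K^l$. Put
\[
H_l=\sum_j\cH(V_j\mid U_j^l).
\]
Then $H_0\le2KnL$. We claim that
\begin{equation}\label{eq:decay}
H_{l+1}\le\Big(1-\frac1{384\ell^4}\Big)H_l+O(K\ep).
\end{equation}

Regard $V_j$ as a source with side information $U_j^l$, and fix the gains of the new slot. Let $S_0$ be an independent copy of $\sum_jb_j\Gamma_jg_jV_j$. By F1 and F2, $\cH(S_0)\le H_l/4+K\ep$. Let $F$ be given by Proposition \ref{prop:leak}, so that $\log(1/|\det F|)\le H_l/2+2K\ep$.

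The difference $\cH(V_j)-\cH(FV_j)$ equals $I(V_j;V_j+Z\mid O)$, where $O$ is a degraded version of $V_j+Z$ with the law of $FV_j+Z$. Side information can only reduce this quantity. Indeed, it lowers $h(V_j+Z\mid O)$ and leaves $h(V_j+Z\mid O,V_j)$ unchanged when $\|F\|<1$, and the case $\|F\|=1$ follows by continuity. So (\ref{eq:decodable}), with $Q'=Q_k^{1/2}F^TFQ_k^{1/2}$, gives
\[
\sum_j\cH(FV_j)\ge H_l-\log(1/|\det F|)-Kn\ge\frac{H_l}2-O(K\ep).
\]
User $j$ is active with probability $1/4$. By F1, its interference may be replaced by $S_0$, which has one more term. Also $\cH(Fg_jV_j)\ge\cH(FV_j)-\ep$ and $\cH(e^{-L}g_jV_j)\le\ep$. Proposition \ref{prop:leak} now gives
\[
\sum_jI(V_j;Y)\ge\frac14\sum_j\iota(\Gamma g_jV_j\|S_0+Z)\ge\frac{H_l}{384\ell^4}-O(K\ep).
\]
Finally, observing $Y$ lowers $\cH(V_j)$ by
\[
I(V_j+Z';Y)=I(V_j;Y)-I(V_j;Y\mid V_j+Z')\ge I(V_j;Y)-\ep .
\]
The last step uses F3, since $V_j$ is normalized given $V_j+Z'$. Averaging over the gains proves (\ref{eq:decay}).

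After $r$ rounds, $H_r\le e^{-\ell}H_0+O(K\ell^4\ep)=O(K\ell^4\ep)$. Since $K\ell^42^{-\ell}=O(\alpha_0/K)$,
\begin{equation}\label{eq:learn}
I(X_k;U_k^r)\ge I_{kk}(Q_k)-H_r\ge I_{kk}(Q_k)-O(\alpha_0nL/K).
\end{equation}

\subsection{The Rates}
In an actual frame, start from one symbol of Transmitter $k$. Take its slot in round $r$. Then take the round $r-1$ slots of all the symbols met so far, and continue down to round $1$. This process meets at most $K^r$ symbols. When $\nu$ is large, with probability at least $1/2$ over the permutations, no two symbols already met share a slot in the next round examined. On that event the receiver holds a variable whose joint law with the starting symbol is that of $(X_k,U_k^r)$.

The $\nu$ symbols are independent. So their mutual information with the outputs of the frame, given the gains and the time sharing variable, is at least $\frac\nu2I(X_k;U_k^r)$. Now use independent random codes across frames, treating interference as noise. For finite $T_c$ the frames form a memoryless channel. For $T_c=\infty$ they do so for each value of the gains, and (\ref{eq:learn}) holds for every such value. The average error probability then vanishes by dominated convergence. In both cases the rates
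\[
R_k=\frac1{2r}\Big(\frac{I_{kk}(Q_k)}n-O(\alpha_0L/K)\Big)^+
\]
are achievable simultaneously.

For large $P$, time division achieves $\alpha_0L/(2K)$ for every user. Since $\cC(P)$ is convex, $(I_{kk}(Q_k)/n)_k\in(2r+O(1))\,\cC(P)$. Taking the closed convex hull proves the inner bound.\QED

\end{document}
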